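\documentclass[11pt]{amsart}
\usepackage[text={6.1in,8.5in},centering]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{ex}[equation]{Example}
\numberwithin{equation}{section}

\newcommand{\epsi}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title{A trade-off between area and diameter in nilpotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  The Dehn function of a finitely presented group bounds the area needed to fill
  a loop, and the isodiametric function bounds the diameter.  We show that the
  two bounds cannot always be met by the same filling, even up to constants and
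  even in a nilpotent group.  For all integers $r \geq 3$ and $b \geq 1$ we give
  a nilpotent group with Dehn function $n^r$ in which filling loops of length
  $n$ within diameter $D$ takes area $\Theta(n^r(n^{r-1}/D)^b)$, throughout the
  range $Cn \leq D \leq n^{r-1}$.  In particular, a cubic Dehn function is
  compatible with an arbitrarily large polynomial cost for fillings of linear
  diameter.  The same formula relates the time and space needed to reduce a word
  using the relators.  The exponent $b$ is the largest possible for a nilpotent
  group of the given class and Dehn function.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Gamma$ be a group with a finite presentation, and call a word \emph{null}
if it represents the identity.  A \emph{filling} of a null word $w$ is an
identity
\[w=\prod_{i=1}^A u_i\rho_i^{\pm1}u_i^{-1}\]
in the free group, where the $\rho_i$ are relators.  Its \emph{area} is $A$ and
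its \emph{diameter} is $\max_i |u_i|$.  We study the function
\[\delta(n,D)=\min\left\{A:
  \begin{array}{l}\text{every null word of length}\leq n\text{ has a filling}\\
  \text{of area}\leq A\text{ and diameter}\leq D\end{array}\right\}.\]
It contains two classical invariants \cite{Ger}: the \emph{Dehn function}
$\delta(n)=\delta(n,\infty)$, and the \emph{isodiametric function} $d(n)$, the
least $D$ for which $\delta(n,D)$ is finite.

There is a computational counterpart.  A \emph{derivation} is a sequence of
words, each obtained from the last by inserting or deleting either a cancelling
pair of letters or a subword $\rho^{\pm1}$.  Its \emph{time} is the number of
steps of the second kind, and its \emph{space}, or filling length, is the length
of its longest word.  Let $T(n,D)$ be the time needed to reduce every null word
of length $\leq n$ to the empty word within space $D$.  Recording where each
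relator is applied turns a derivation into a filling, so
$\delta(n,D) \leq T(n,D)$.

The study of how such invariants constrain one another goes back to Gromov
\cite[Ch.~5]{Gro} and Gersten \cite{Ger}; see \cite{Ril} for a survey.  Many
arguments need one filling which obeys two bounds at once.  Examples are the
Gersten--Riley estimate for filling length \cite{GR1} and the strongest
obstructions to sublinear bilipschitz equivalence in \cite{LPT}.  The basic
question about simultaneous bounds is whether they cost anything.

\begin{question}
  Are the Dehn function and the isodiametric function always realized
  simultaneously?  That is, is there a constant $C=C(\Gamma)$ such that
  \[\delta\bigl(n,Cd(Cn)+Cn\bigr) \leq C\delta(Cn)+Cn\,?\]
\end{question}

To our knowledge this has been open, both in general and for nilpotent groups.
Papasoglu \cite{Pap} showed that the answer is yes when the Dehn function is
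quadratic.  Gersten and Riley \cite{GR1} extended his argument: if
$\delta(n)=O(n^r)$, then area $O(n^r)$ can be had together with diameter
$O(n^{r-1})$.  They also found a presentation with linear filling radius in
which diagrams of least area can have exponential radius \cite{GR2}.  That
result concerns exact minimizers, whereas the question allows any filling which
obeys the asymptotic bound.

For nilpotent groups the evidence pointed to a positive answer.  Gersten, Holt
and Riley \cite{GHR} proved that in class $c$ one can achieve time $O(n^{c+1})$
in linear space, so $d(n)=O(n)$.  Llosa Isenrich, Pallier and Tessera \cite{LPT}
found groups whose Dehn function is smaller than that of the associated Carnot
group, and their optimal fillings again have linear diameter.

We show that the answer is no, and we determine the whole trade-off.

\begin{thmA} \label{main}
  For all integers $r \geq 3$ and $b \geq 1$ there is a nilpotent group
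  $\Gamma=\Z^q \rtimes \Z^2$ of class $(r-1)(b+1)$ with the following property.
  For every finite presentation of $\Gamma$ there is a constant $C$ such that,
  whenever $n \geq C$ and $D \geq Cn$,
  \[\frac1C\,n^r\max\Bigl\{1,\frac{n^{r-1}}{D}\Bigr\}^b \leq \delta(n,D)
    \leq T(n,D) \leq C\,n^r\max\Bigl\{1,\frac{n^{r-1}}{D}\Bigr\}^b.\]
\end{thmA}

Thus $\Gamma$ has Dehn function $\Theta(n^r)$ and a linear isodiametric bound,
but fillings of area $O(n^r)$ need diameter $\Omega(n^{r-1})$.  The theorem of
Gersten and Riley is therefore sharp for every integer $r \geq 3$, even among
nilpotent groups.  For $r=3$, fillings of linear diameter need area
$\Theta(n^{3+b})$, with $b$ as large as we like.  So Papasoglu's theorem has no
analogue for cubic Dehn functions, even if a fixed polynomial loss is allowed.
Finally, we show in Theorem \ref{thm:gen} that no nilpotent group with the same
class and Dehn function has an exponent larger than $b$.

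\subsection*{Techniques}
A similar idea appears in Manin's work on the growth of mapping class sets
\cite{Man}.  There a map always extends over a top cell, but the degree of the
extension is forced to be a monomial in the degrees on lower cells.  Comparing
this with the degree that a Lipschitz cell can carry gives a quantitative
obstruction to an extension problem which has no topological one.  Nearly
optimal extensions are then found by distributing the monomial differently among
the factors of an iterated bracket.

Here we consider the extension of a loop over a disk.  The relators in a
filling have a signed count which the loop forces to be of order
$n^{r+(r-1)b}$.  The new feature is that the count is weighted: a relator at
distance $D$ from the loop can contribute as much as $D^b$.  This gives
\[\text{area}\cdot\text{diameter}^{\,b} \gtrsim n^{r+(r-1)b},\]
and the rest of the proof realizes the different ways of splitting the right
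side between the two factors.

Our groups are lattices in jet spaces of functions of two variables, where a
derivative in the second variable counts as $r-1$ derivatives in the first.
Ordinary jet groups were used by Young \cite{You} to obtain quadratic Dehn
functions in every nilpotency class.  We borrow his method of approximating a
loop at all dyadic scales, and the use of jets of smooth functions to build
fillings; see also \cite{WY}.  Unweighted counts of relators give the classical
lower bounds of \cite{BMS}.  Counts with bounded, nonconstant weights appear in
\cite{LPT,GLP}.

\subsection*{Outline of the paper}
Section 2 sets up the rewriting tools and the weighted jet groups.  Section 3
begins with the smallest example and then proves Theorem \ref{main}.  Section 4
bounds the trade-off in an arbitrary nilpotent group, and shows that for
lattices in Carnot groups it costs less than any power of $n$.

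\section{Technical background}

We write $f \lesssim g$ for $f=O(g)$.  The constants may depend on the group and
on auxiliary choices made once and for all, but never on lengths or scales.

\subsection{Derivations}

Derivations can be reversed, and can be applied inside a longer word.  If
$w(w')^{-1}$ reduces to the empty word in time $A$ and space $B$, then $w$ can
be turned into $w'$ in time $A$ and space $B+|w'|$.  Null words of bounded
length reduce in bounded time and space.

If $\delta'$ is defined using another finite presentation, then translating
words letter by letter gives
\[\delta'(n,C(D+n)) \leq C\delta(Cn,D)+Cn,\]
and likewise for $T$.  It is therefore enough to prove Theorem \ref{main} for
one presentation.

Most of our derivations come from grids.  A \emph{$P \times Q$ grid of mesh
$\ell$} consists of elements $g_{ij} \in \Gamma$, for $0 \leq i \leq P$ and
$0 \leq j \leq Q$, together with words $a_{ij}$ and $e_{ij}$ of length
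$\leq \ell$ representing $g_{i-1,j}^{-1}g_{ij}$ and $g_{i,j-1}^{-1}g_{ij}$.  Its
\emph{rows} are $R_j=a_{1j}\cdots a_{Pj}$, and its \emph{sides} are
$E=e_{01}\cdots e_{0Q}$ and $E'=e_{P1}\cdots e_{PQ}$.

\begin{lem} \label{lem:grid}
  Suppose that null words of length $\leq 4\ell$ reduce in time $A$ and space
  $B$.  Then for any such grid, $R_0$ can be turned into $ER_Q(E')^{-1}$ in time
  $PQA$ and space $|E|+|E'|+B+O(P\ell)$.
\end{lem}
\begin{proof}
  For $j=1,\ldots,Q$ and $i=0,\ldots,P$, pass through the words
  \[(e_{01}\cdots e_{0j})\,(a_{1j}\cdots a_{ij})\,e_{ij}^{-1}\,
    (a_{i+1,j-1}\cdots a_{P,j-1})\,(e_{P1}\cdots e_{P,j-1})^{-1}.\]
  Starting a new row only inserts $e_{0j}e_{0j}^{-1}$.  Increasing $i$ replaces
  $e_{ij}^{-1}a_{i+1,j-1}$ by $a_{i+1,j}e_{i+1,j}^{-1}$, which uses one null word
  of length $\leq 4\ell$.
\end{proof}

\subsection{Weighted jet groups}

Fix $r$ and $b$ as in Theorem \ref{main}, and put
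\[\theta=r-1,\qquad N=\theta(b+1)-1,\qquad
  I=\{(i,k) \in \Z_{\geq0}^2: i+\theta k \leq N\}.\]
Let $M \subset \R[X,Y]$ be the span of the monomials $X^iY^k$ with
$(i,k) \in I$, and let $\Lambda$ be their integer span.  Polynomials in $M$ have
degree at most $b$ in $Y$.  Since $M$ is invariant under translations, we can
form the group $G=M \rtimes \R^2$, with product
\[(m,p)(m',p')=\bigl(m+m'(\,\cdot-p),\ p+p'\bigr).\]
Our group is the cocompact lattice $\Gamma=\Lambda \rtimes \Z^2$.  A difference
operator lowers the weighted degree $i+\theta k$ by at least one, and $X^N$
survives $N$ differences in $X$.  So $\Gamma$ is nilpotent of class
$N+1=(r-1)(b+1)$.

Write $x=(0,(1,0))$, $y^\tau=(0,(0,\tau))$ and $y=y^1$.  The normal subgroup
$\Gamma_0=\Lambda \rtimes \langle x \rangle$ is generated by the set $\Sigma_0$
consisting of $x$ and the monomials.  We present $\Gamma$ on the generators
$\Sigma_0 \cup \{y\}$, with two kinds of relators:
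\begin{enumerate}[(R1)]
\item a finite set of defining relators for $\Gamma_0$;
\item the words $sy(s')^{-1}y^{-1}$, where $s \in \Sigma_0$ and $s'$ is a fixed
  word in $\Sigma_0$ representing $y^{-1}sy$.
\end{enumerate}

Let $h_{ik}(m,p)=(\partial_X^i\partial_Y^km)(p)$.  This function vanishes
identically unless $(i,k) \in I$, and the remaining $h_{ik}$ together with
$p_1,p_2$ are coordinates on $G$.  The forms $dp_1$, $dp_2$ and
\begin{equation} \label{forms}
  \omega_{ik}=(\partial_X^i\partial_Y^k\,dm)(p)
  =dh_{ik}-h_{i+1,k}\,dp_1-h_{i,k+1}\,dp_2,\qquad (i,k) \in I,
\end{equation}
are left-invariant.  We give $G$ the Riemannian metric in which they are
orthonormal.  Its restriction to $\Gamma$ is quasi-isometric to the word metric.

Put $\nu(i,k)=N+1-i-\theta k$, so that $1 \leq \nu \leq N+1$ on $I$.  For $L>0$
the formula
\[\Delta_L(m,p)=\bigl(L^{N+1}m(X/L,Y/L^\theta),\ (Lp_1,L^\theta p_2)\bigr)\]
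defines an automorphism of $G$ which multiplies $h_{ik}$ and $\omega_{ik}$ by
$L^{\nu(i,k)}$.  For $L \geq 1$ its inverse is $1/L$-Lipschitz.  In particular,
\begin{equation} \label{box}
  \operatorname{dist}(1,g) \lesssim L \quad\Longrightarrow\quad
  |h_{ik}(g)| \lesssim L^{\nu(i,k)}.
\end{equation}
If $L$ is an integer, then $\Delta_L$ maps each of $\Gamma$ and $\Gamma_0$ into
itself.

We fix a \emph{rounding} map $G \to \Gamma$ which commutes with left translation
by $\Gamma$, is the identity on $\Gamma$, and moves points a bounded distance.
We also fix a shortest word $\langle g \rangle$ for each $g \in \Gamma$.  As
$\Gamma$ is torsion-free, we can arrange that
$\langle g^{-1} \rangle=\langle g \rangle^{-1}$.  A sequence of points of $G$
then \emph{spells} a word: round the points to $g_0,\ldots,g_k$ and take
$\prod_i\langle g_{i-1}^{-1}g_i \rangle$.  This word does not change if the
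sequence is translated by an element of $\Gamma$.

\subsection{Sheets}

For a smooth function $f:\R^2 \to \R$, let $Jf(p) \in G$ be the point over $p$
with coordinates $h_{ik}=\partial_1^i\partial_2^kf(p)$, $(i,k) \in I$.  If
$f=m \in M$, then $Jf(p)=(m,p)$.

A \emph{sheet} is a continuous map $S:[0,a] \times \R \to G$, with $a$ an
integer, of the form
\[S(t,\tau)=Jf_j(u(t),\tau)\qquad\text{for }t \in [j-1,j].\]
Here $f_1,\ldots,f_a$ are smooth, and $u$ is a continuous function with
$u(0) \in \Z$ and with slope $\pm1$ on each $[j-1,j]$.

\begin{lem} \label{lem:lip}
  If $S$ is a sheet and $L \geq 1$, then on $[0,a] \times [0,1]$ the map
  $\Delta_L \circ S$ is $C_SL$-Lipschitz in $t$ and $C_SL^\theta$-Lipschitz in
  $\tau$.
\end{lem}
\begin{proof}
  By \eqref{forms}, $(Jf)^*\omega_{ik}$ vanishes on $\partial_1$ if
  $(i+1,k) \in I$, and on $\partial_2$ if $(i,k+1) \in I$.  Thus $\partial_tS$
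  is detected only by $dp_1$ and the $\omega_{ik}$ with $\nu(i,k)=1$.  Similarly,
  $\partial_\tau S$ is detected only by $dp_2$ and the $\omega_{ik}$ with
  $\nu(i,k) \leq \theta$.  All these components are bounded by compactness, and
  $\Delta_L$ multiplies them by at most $L$ and $L^\theta$, respectively.
\end{proof}

We say that $S$ \emph{runs from $g$ to $g'$}, where $g,g' \in \Gamma_0$, if
$S(0,\tau)=gy^\tau$ and $S(a,\tau)=g'y^\tau$ for all $\tau$.  Such sheets can be
reversed and concatenated.  They can also be translated by $\Gamma_0$, because
\[(m,p)\cdot Jf(p')=J\bigl(m+f(\,\cdot-p)\bigr)(p+p').\]
If $S$ runs from $1$ to $g$, then translating or rescaling the functions $f_j$
shows that
\begin{equation} \label{ops}
  S'(t,\tau)=y^{-1}S(t,\tau+1)\qquad\text{and}\qquad
  S''(t,\tau)=\Delta_2S(t/2,\tau/2^\theta)
\end{equation}
are sheets running from $1$ to $y^{-1}gy$ and to $\Delta_2g$, respectively.

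Each $s \in \Sigma_0$ has a sheet $S_s$ running from $1$ to $s$.  For $x$ we
take $a=1$, $u(t)=t$ and $f_1=0$.  For a polynomial $m$ we take $a=2$, let $u$
go from $0$ to $1$ and back, and set
\[f_1(p)=\chi(p_1)m(p),\qquad f_2=m,\]
where $\chi$ is a fixed smooth function equal to $0$ near $0$ and to $1$ near
$1$.  By concatenation, every word $w$ in $\Sigma_0$ has a sheet $S_w$.

The definition of $S_m$ makes sense for every $m \in M$, and the constant in
Lemma \ref{lem:lip} is uniform when $m$ stays in a bounded set.  The path
$\Delta_LS_m(\,\cdot\,,0)$ joins $1$ to $\Delta_L(m,0)$.  This gives a partial
converse to \eqref{box}: for $g \in M \times \{0\}$ and $L \geq 1$,
\begin{equation} \label{ball}
  |h_{ik}(g)| \lesssim L^{\nu(i,k)}\text{ for all }(i,k) \in I
  \quad\Longrightarrow\quad \operatorname{dist}(1,g) \lesssim L.
\end{equation}

\section{The trade-off}

We first look at the smallest case, $r=3$ and $b=1$.

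\begin{ex}
  Let $\Z^2$ act by translation on the integer span $\Lambda$ of
  $1,X,X^2,X^3,Y,XY$.  Then $\Lambda \rtimes \Z^2$ has Hirsch length $8$, class
  $4$ and cubic Dehn function, and $\delta(n,D)=\Theta(n^5/D)$ for
  $Cn \leq D \leq n^2$.
\end{ex}

Here is an informal explanation.  As a module over the derivatives, $M$ is
generated by $f=X^3$ and $g=XY$, subject to
\[\partial_Yf=0,\qquad \partial_X^2f=6\,\partial_Yg,\qquad \partial_X^2g=0.\]
An iterated commutator of length about $n$ carries $n^5$ copies of the relation
$\partial_X^4f=0$.  This relation is obtained by applying $\partial_Y$ to the
relation $\partial_X^2g=0$.  So we can pay for it with $A$ copies of the latter
at height $p_2=D$ and $A$ opposite copies at height $0$, provided that
$AD \approx n^5$.  The further the disk travels, the fewer relators it needs.

If we omit $X^3$ and $XY$, we get a lattice in the group $G_{4,3}$ of \cite{LPT},
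where cubic area and linear diameter are compatible.

We now prove the general statement, starting with the obstruction.

\begin{prop} \label{prop:lower}
  For large $n$ and all $D \geq 1$, we have $\delta(n,D) \gtrsim n^{r+\theta b}/D^b$
  and $\delta(n,D) \gtrsim n^r$.
\end{prop}
\begin{proof}
  Fix $k \in \{0,b\}$.  Define a $1$-cochain $\beta$ on the Cayley graph by
  giving the $x$-edge from $(m,(i,j))$ to $(m,(i+1,j))$ the value
  $(\partial_Y^km)(i,0)$, and giving all other edges the value $0$.  Note that
  the polynomial is evaluated at height $0$, whatever the height $j$ of the edge.

  We first bound the contribution of one relator.  After translation by
  $(m_0,p) \in \Gamma$, the edge above has the value
  \[(\partial_Y^km_0)(i+p_1,0)+(\partial_Y^km)(i,-p_2).\]
  A closed loop crosses from $i$ to $i+1$ as often as it crosses back, so the
  first terms cancel along it.  The value of $\beta$ on the translate of a fixed
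  loop is therefore a polynomial in $p_2$ alone, of degree at most $b-k$.  A word
  of length $\leq D$ ends at a point with $|p_2| \leq D$.  Hence if $w$ has a
  filling of area $A$ and diameter $\leq D$, then the loop which it traces from
  the identity satisfies
  \begin{equation} \label{count}
    |\beta(w)| \lesssim AD^{b-k}.
  \end{equation}

  Next we choose a loop which forces this count to be large.  Let
  $e=N-\theta k$, let $g$ be the generator $X^eY^k$, and let
  $c_j=(-1)^j\binom{e+1}{j}$.  The word
  \[w=g^{c_0n}\,x^n\,g^{c_1n}\,x^n\cdots x^n\,g^{c_{e+1}n}\,x^{-(e+1)n}\]
  has length $O(n)$.  It represents $n\sum_jc_j(X-jn)^eY^k$, which is zero since
  it is an $(e+1)$st difference of a polynomial of degree $e$ in $X$.  Let $F$ be
  the polynomial with $F(t)=\sum_{i=0}^{t-1}i^e$; its leading term is
  $t^{e+1}/(e+1)$.  The last syllable of $w$ is traversed with $m=0$ and
  contributes nothing, so
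  \[\beta(w)=k!\,n\sum_{j=0}^{e+1}c_j\sum_{i=jn}^{(e+1)n-1}(i-jn)^e
    =k!\,n\sum_{j=0}^{e+1}c_jF\bigl((e+1-j)n\bigr)=k!\,e!\,n^{e+2}.\]
  For $k=0$ we have $e+2=r+\theta b$, and for $k=b$ we have $e+2=r$.  Both
  estimates now follow from \eqref{count}, after changing $n$ by a constant
  factor.
\end{proof}

This argument uses only the heights of the relators in $\Gamma$.  It applies
equally to van Kampen diagrams of intrinsic or extrinsic diameter $\leq D$, and
to real $2$-chains supported in the ball of radius $D$.

We turn to the construction of fillings, beginning with dilated copies of fixed
loops.  For a sheet $S$ and an integer $L \geq 1$, let $W_L(S)$ be the word
spelled by the points
\[\Delta_LS(i/L,0),\qquad 0 \leq i \leq aL.\]
It has length $O(L)$ by Lemma \ref{lem:lip}.  Set $W_L(s)=W_L(S_s)$ for
$s \in \Sigma_0$ and $W_L(y)=y^{L^\theta}$, and extend $W_L$ to all words by
substitution.  Then $W_L(w)$ represents $\Delta_L(w)$ and has length
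$O(L^\theta|w|)$.  If $w$ is a word in $\Sigma_0$, then $W_L(w)=W_L(S_w)$.

\begin{lem} \label{lem:scaled}
  Each of the following can be done in time $O(L^{\theta+1})$ and space
  $O(L^\theta)$:
  \begin{enumerate}[(i)]
  \item turning $W_L(S_1)$ into $W_L(S_2)$, for two fixed sheets running from $1$
    to the same element;
  \item reducing $W_L(\rho)$ to the empty word, for a relator $\rho$.
  \end{enumerate}
\end{lem}
\begin{proof}
  Let $S$ be any sheet running from $1$ to an element of $\Gamma_0$.  Round the
  points
  \[\Delta_LS(i/L,j/L^\theta),\qquad 0 \leq i \leq aL,\quad 0 \leq j \leq L^\theta,\]
  and join neighbors by the chosen shortest words.  By Lemma \ref{lem:lip} this
  is a grid of bounded mesh.  Both its sides are $y^{L^\theta}$, and its top row
  is $W_L(S')$, with $S'$ as in \eqref{ops}.  So Lemma \ref{lem:grid} gives a
  derivation
  \begin{equation} \label{slide}
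    W_L(S)\ \rightsquigarrow\ y^{L^\theta}\,W_L(S')\,y^{-L^\theta}
  \end{equation}
  in time $O(L^{\theta+1})$ and space $O(L^\theta)$.

  For (i), let $S$ be $S_1$ followed by the reverse of $S_2$.  It runs from $1$
  to $1$, and we must reduce $W_L(S)$.  Choose a smooth function $\psi$ equal to
  $1$ near $0$ and to $0$ near $1$, and replace each function $f_j(p)$ defining
  $S$ by $\psi(p_2)f_j(p)$.  By the Leibniz rule, the coordinates $h_{ik}$ of
  $J(\psi f)(p)$ depend linearly on those of $Jf(p)$.  The pieces therefore still
  match, and they form a sheet $\tilde S$ running from $1$ to $1$.  We have
  \[\tilde S(t,0)=S(t,0)\qquad\text{and}\qquad \tilde S(t,1)=(0,(u(t),1)).\]
  Thus $W_L(\tilde S)=W_L(S)$, while $W_L(\tilde S')$ is a word in $x^{\pm1}$
  with exponent sum zero.  Applying \eqref{slide} to $\tilde S$ turns $W_L(S)$
  into a freely trivial word.

  For (ii), a relator of type (R1) has a sheet running from $1$ to $1$, so it is
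  covered by what we just proved.  For a relator of type (R2), apply
  \eqref{slide} to $S_s$, and then use (i) to turn $W_L((S_s)')$ into
  $W_L(S_{s'})=W_L(s')$.  What remains is freely trivial.
\end{proof}

Now we pass to arbitrary loops by the approximation method of \cite{You}, keeping
track of space as well as time.

\begin{prop} \label{prop:fast}
  Every null word of length $\leq n$ reduces in time $O(n^{\theta+1})$ and space
  $O(n^\theta)$.
\end{prop}
\begin{proof}
  We may take $n$ to be a power of $2$.  Let $g_t \in \Gamma$ be the element
  represented by the first $t$ letters of the word $w$, with $g_t=1$ for
  $t \geq |w|$.  For $L=1,2,4,\ldots,n$, let $v_L$ be the word spelled by the
  points
  \[\Delta_L^{-1}g_{iL},\qquad 0 \leq i \leq n/L,\]
  and let $z_i^L$ be their roundings.  Consecutive points are a bounded distance
  apart because $\Delta_L^{-1}$ is $1/L$-Lipschitz.  Hence
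  $|v_L| \lesssim n/L$.  We have $v_1=w$, and $v_n$ is empty.  We can turn $w$
  into $W_1(v_1)$ letter by letter, in time and space $O(n)$.  So it is enough to
  turn $W_L(v_L)$ into $W_{2L}(v_{2L})$ in time $O(nL^\theta)$ and space
  $O(nL^{\theta-1})$, and then to sum the times over $L$.

  For $s \in \Sigma_0$ fix a word $\varphi(s)$ in $\Sigma_0$ representing
  $\Delta_2s$.  Put $\varphi(y)=y^{2^\theta}$, and extend $\varphi$ by
  substitution.  The points $z_{2i}^L$ and $\Delta_2z_i^{2L}$ both lie within a
  bounded distance of $\Delta_L^{-1}g_{2iL}$.  They are thus the vertices of an
  $(n/2L) \times 1$ grid of bounded mesh, with empty sides and with rows $v_L$
  and $\varphi(v_{2L})$.  Lemma \ref{lem:grid} turns the first row into the
  second in time and space $O(n/L)$.

  Apply $W_L$ to every word of this derivation.  The resulting words have length
  $O(nL^{\theta-1})$.  Free cancellations remain free, and each use of a relator
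  can be carried out by Lemma \ref{lem:scaled}(ii).  This turns $W_L(v_L)$ into
  $W_L(\varphi(v_{2L}))$ within the required bounds.

  It remains to replace $W_L(\varphi(s))$ by $W_{2L}(s)$ for each of the $O(n/L)$
  letters $s^{\pm1}$ of $v_{2L}$.  For $s=y$ the two words are equal.  For
  $s \in \Sigma_0$ they are $W_L(S_{\varphi(s)})$ and $W_L((S_s)'')$, in the
  notation of \eqref{ops}.  Both sheets run from $1$ to $\Delta_2s$, so Lemma
  \ref{lem:scaled}(i) applies.  Making these replacements one at a time again
  keeps us within the required bounds.
\end{proof}

To use less space, we cut the loop into shorter loops before applying
Proposition \ref{prop:fast}.

\begin{prop} \label{prop:mixed}
  For every integer $1 \leq \ell \leq n$, every null word of length $\leq n$
  reduces in time $O(n^{r+\theta b}/\ell^{\theta b})$ and space
  $O(n+\ell^\theta)$.
\end{prop}
\begin{proof}
  Define $g_t$ as in the previous proof.  For $\lambda \in [0,1]$, the map
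  $\mu_\lambda(m,p)=(\lambda m,p)$ fixes the identity and is $1$-Lipschitz.  Let
  $P=\lceil n/\ell \rceil$ and $Q=\lceil (n/\ell)^{N+1} \rceil$, and consider the
  points
  \[\mu_{1-j/Q}(g_{i\ell}),\qquad 0 \leq i \leq P,\quad 0 \leq j \leq Q.\]
  Horizontal neighbors are at distance $O(\ell)$.  To compare vertical
  neighbors, observe that for $g=(m,p)$,
  \[\mu_\lambda(g)^{-1}\mu_{\lambda'}(g)
    =\bigl((\lambda'-\lambda)\,m(\,\cdot+p),\ 0\bigr).\]
  This element has coordinates $(\lambda'-\lambda)h_{ik}(g)$.  If $g=g_t$ and
  $|\lambda'-\lambda|=1/Q$, then by \eqref{box} they are bounded by a constant
  times
  \[(\ell/n)^{N+1}n^{\nu(i,k)} \leq \ell^{\nu(i,k)}.\]
  So vertical neighbors are also at distance $O(\ell)$, by \eqref{ball}.

  Rounding gives a $P \times Q$ grid of mesh $O(\ell)$ with empty sides.  We
  label its bottom row by the subwords of $w$.  Its top row lies in $\Z^2$, and we
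  label it by shortest words in $x$ and $y$.  By Lemma \ref{lem:grid} and
  Proposition \ref{prop:fast}, we can turn $w$ into the top row in space
  $O(n+\ell^\theta)$ and in time
  \[O(PQ\,\ell^{\theta+1})=O\bigl((n/\ell)^{N+2}\ell^{\,r}\bigr)
    =O(n^{r+\theta b}/\ell^{\theta b}),\]
  since $N+2=r+\theta b$.  The top row is a null word of length $O(n)$ in two
  commuting letters, so it reduces in time $O(n^2)$ and space $O(n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
  The lower bound is Proposition \ref{prop:lower}.  For the upper bound, let
  $C_1(n+\ell^\theta)$ be the space bound in Proposition \ref{prop:mixed}.  Given
  $D \geq 2C_1n$, take
  $\ell=\min\{n,\lfloor(D/2C_1)^{1/\theta}\rfloor\}$.  The space used is then at
  most $D$, and the time is
  \[O\bigl(n^r(n/\ell)^{\theta b}\bigr)
    =O\bigl(n^r\max\{1,n^{r-1}/D\}^b\bigr).\qedhere\]
\end{proof}

\section{General nilpotent groups}

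In this section we show that the examples are extremal.  We also show that a
polynomial trade-off cannot occur in a lattice in a \emph{Carnot group}, that is,
a simply connected nilpotent Lie group whose Lie algebra is graded and generated
in degree one.  The grading defined by $\Delta_L$ is not of this kind, since the
generator $y$ has degree $\theta \geq 2$.

We use two known results.

\begin{thm}[Gersten--Riley \cite{GR1}] \label{thm:GR}
  If a finite presentation has $\delta(n)=O(n^r)$ with $r \geq 2$, then every
  null word of length $\leq n$ has a filling of area $O(n^r)$ and diameter
  $O(n^{r-1})$.
\end{thm}

\begin{thm}[Pansu \cite{Pan}] \label{thm:Pansu}
  Let $\Gamma$ be a finitely generated nilpotent group of class $c$, with its
  word metric divided by $\ell$.  As $\ell \to \infty$, these spaces converge in
  the pointed Gromov--Hausdorff sense to a Carnot group $G_\infty$ of class at
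  most $c$, with a left-invariant Carnot--Carath\'eodory metric which is scaled
  by the dilations of $G_\infty$.
\end{thm}

The next proof combines these with two familiar arguments: coning off a loop by
dilations \cite{Gro,Pit}, and Papasoglu's iterated subdivision of loops
\cite{Pap} (see also \cite[2.7]{Dru}).

\begin{thm} \label{thm:gen}
  Let $\Gamma$ be a finitely generated nilpotent group of class $c$ with
  $\delta(n)=O(n^r)$, where $2 \leq r \leq c+1$.  For every $\epsi>0$ there is a
  constant $C$ such that for all $D \geq Cn$,
  \[\delta(n,D) \leq
    Cn^r\max\Bigl\{1,\frac{n^{r-1}}{D}\Bigr\}^{\frac{c+1-r}{r-1}+\epsi}.\]
  If $\Gamma$ is a lattice in a Carnot group, then the exponent
  $\frac{c+1-r}{r-1}+\epsi$ can be replaced by $\epsi$.
\end{thm}

For the groups of Theorem \ref{main} we have $c=(r-1)(b+1)$, so that
$\frac{c+1-r}{r-1}=b$.

\begin{proof}
  Set $a=c+1$ in general and $a=r$ in the Carnot case.  We claim that there is a
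  constant $C_0$ with the following property.  For every integer $K \geq 1$ there
  is a $C_K$ such that, if $\ell \geq C_K$, every null word $w$ of length
  $\leq \ell$ is freely equal to a product of at most $C_0K^a$ words $uvu^{-1}$,
  where $v$ is null, $|v| \leq C_0\ell/K$ and $|u| \leq C_K\ell$.  In proving the
  claim, all implied constants are independent of $K$.  Cut $w$ into $K$ subwords
  of length $\leq 2\ell/K$, with endpoints $1=g_0,g_1,\ldots,g_K=1$.

  In the general case, take $\ell$ so large that Theorem \ref{thm:Pansu} matches
  the balls of radius $3$ with error much less than $1/K$.  The $g_i$ correspond
  to points $z_i$ in the ball of radius $2$ in $G_\infty$, with $z_0=z_K=1$.
  Write $\sigma_\lambda$ for the dilations of $G_\infty$, and consider the points
  $\sigma_{1-j/K^c}(z_i)$ for $0 \leq j \leq K^c$.  Horizontal neighbors are at
  distance $O(1/K)$, since these dilations do not increase distance.  So are
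  vertical neighbors: $\sigma_\lambda(z)$ is smooth in $(\lambda,z)$, and on
  compact sets the metric is $1/c$-H\"older with respect to a Riemannian one.
  Transferring these points to $\Gamma$ gives a $K \times K^c$ grid of mesh
  $O(\ell/K)$ with bottom row $w$ and with empty top and sides.  The sweep in the
  proof of Lemma \ref{lem:grid} gives the required product.

  In the Carnot case, $\Gamma$ itself lies in a group with dilations
  $\sigma_\lambda$, and is quasi-isometric to it.  The points
  $\sigma_{K/\ell}(g_i)$ spell a null word of length $O(K)$.  This word has a
  filling of area $O(K^r)$, whose diameter is bounded in terms of $K$ since there
  are only finitely many such words.  Map the Cayley graph to itself by sending
  each vertex $g$ to the rounding of $\sigma_{\ell/K}(g)$, and each edge to a
  path of length $O(\ell/K)$.  The image of the filling is a product of the
  required form.  Its boundary passes within $O(\ell/K)$ of each $g_i$, and so
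  differs from $w$ by $K$ further loops of length $O(\ell/K)$.  This proves the
  claim.

  Now choose $K$ so large that $\kappa=K/C_0 \geq 2$ and
  $C_0K^a \leq \kappa^{a+\epsi}$.  Suppose that $C_K \leq \ell \leq n$, and apply
  the claim repeatedly to a null word of length $\leq n$ until all the pieces have
  length $\leq \ell$.  We obtain $O((n/\ell)^{a+\epsi})$ pieces, whose conjugators
  have length at most $C_Kn\sum_{j\geq0}\kappa^{-j} \leq 2C_Kn$.  Filling the
  pieces by Theorem \ref{thm:GR} gives a filling of
  \[\text{area }O\bigl(n^r(n/\ell)^{a-r+\epsi}\bigr)\qquad\text{and}\qquad
    \text{diameter }O(n+\ell^{r-1}).\]
  Take $\ell$ to be the smaller of $n$ and a sufficiently small constant multiple
  of $D^{1/(r-1)}$.  If $C$ is large and $n \geq C_K$, then $\ell \geq C_K$ and
  the diameter is at most $D$, which gives the stated bound.  The finitely many
  words of length less than $C_K$ are absorbed into the constant.
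\end{proof}

\end{document}
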